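\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Out}[1]{\operatorname{Out}(F_{#1})}
\newcommand{\Aut}[1]{\operatorname{Aut}(F_{#1})}
\newcommand{\sign}{\operatorname{sign}}

\title{One commutator kills the Morita classes in $\Aut{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conant and Vogtmann proved that the Morita classes in the rational homology of
$\Aut{n}$ map to zero in the homology of $\Aut{n+1}$. We deduce their theorem
from a single relation between Nielsen automorphisms. The classes are built from
lists of commuting automorphisms, and as soon as there is a new free generator,
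one member of the list becomes a commutator in the centralizer of the others.
This argument works with integer coefficients.
\end{abstract}

\section{Introduction}

Morita \cite{Mor99} defined classes $\mu_r\in H_{4r}(\Out{2r+2};\Q)$ for all
$r\geq 1$. Conant and Vogtmann \cite{CV04,CV08} placed them in a larger family of
explicit cycles $z(\gamma)$, indexed by graphs $\gamma$ whose vertices have odd
valence. The class $\mu_r$ comes from two vertices joined by $2r+1$ edges. A
choice of basepoint lifts each $z(\gamma)$ to a cycle for $\Aut{n}$. Kupers,
Miller and Patzt have recently shown that every $\mu_r$ is nonzero (see the
introduction of \cite{GVW26}).

The stable rational homology of $\Aut{n}$ is trivial by a theorem of Galatius
\cite{Gal11}, so these classes cannot survive indefinitely as $n$ grows. The main
theorem of \cite{CV08} says that they already die in $\Aut{n+1}$. It is proved
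there by writing the stabilized cycle as the boundary of a rational combination
of three families of chains.

Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV16} later gave two more proofs,
both based on assembling the classes from the homology of groups $\Gamma_{1,s}$
of homotopy equivalences of a circle with $s$ leaves. One is algebraic, and is
part of their study of $H_*(\Gamma_{1,s})$ and $H_*(\Gamma_{2,s})$ as
representations of symmetric groups. The other is geometric, and follows a torus
of graphs into a moduli space of graphs of higher rank. They also showed that the
Morita classes are supported on abelian subgroups of $\Aut{n}$.

Our aim is to show that this last fact gives the theorem at once. For $\mu_r$ the
argument runs as follows. Take a basis $a,b,y_1,\dots,y_{2r}$ of $F_{2r+2}$. The
lifted class is a multiple of the class of the torus spanned by the $4r$
commuting automorphisms $y_i\mapsto y_ia$ and $y_i\mapsto by_i$. With a new
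generator $t$ available,
\[
(y_1\mapsto y_1a)\quad\text{is a commutator of}\quad
(y_1\mapsto y_1t)^{-1}\quad\text{and}\quad(t\mapsto ta),
\]
and these two automorphisms commute with the remaining $4r-1$. So one circle
factor of the torus is null-homologous in the centralizer of the other factors,
and the class is zero. Section~\ref{sec:stable} gives this argument for arbitrary
$\gamma$. The sections before it only translate the formula for $z(\gamma)$ into
a list of commuting automorphisms.

The description by tori and abelian subgroups is due to \cite{CHKV16}. We prove
the version we need from the definition of $z(\gamma)$, so that no result of
\cite{CV08} or \cite{CHKV16} is assumed. The commutator relation is classical: it
lifts the Steinberg relation for elementary matrices, and appears in Gersten's
presentation \cite{Ger84}. A commutator bounds a punctured torus, so our argument
could be redrawn as a null-homology in moduli space. That picture may well be
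close to the geometric proof in \cite[Section 6]{CHKV16}, with which we have not
made a detailed comparison. The simplification is that no such null-homology has
to be constructed, and no homology group has to be calculated. All that is
checked in rank $n+1$ is one identity, evaluated on two edges, and the fact that
certain automorphisms commute.

\section{Chain complexes and abelian cycles}\label{sec:chains}

This section recalls two standard ways of specifying a homology class of
$\Aut{n}$: by graphs, and by commuting automorphisms.

The spine $L_n$ of Auter space is a contractible cube complex on which $\Aut{n}$
acts cellularly with finite stabilizers \cite{HV98a,HV98b}. A point of $L_n$ is a
finite connected basepointed metric graph $G$ with a \emph{marking}, that is, an
isomorphism $g\colon F_n\to\pi_1(G)$. Vertices have valence at least $3$, except
that the basepoint may be bivalent. Edges have length at most $1$, and those
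shorter than $1$ form a forest. A forest $F\subset G$ determines a cube
$(g,G,F)$, in which the lengths of the edges of $F$ vary in $[0,1]$ and all other
lengths are $1$; an edge of length $0$ is collapsed. Ordering the edges of $F$
orients the cube. An automorphism $\varphi$ acts by replacing $g$ with
$g\varphi^{-1}$.

Let $\mathfrak C_*$ be the coinvariants of the rational cellular chain complex of
$L_n$. It is spanned by the oriented pairs $(G,F)$, with markings forgotten.
Since stabilizers are finite, the chain complex of $L_n$ is a projective
resolution of $\Q$ over the rational group ring. Hence $\mathfrak C_*$ computes
$H_*(\Aut{n};\Q)$, and an equivariant cellular map between contractible complexes
with finite stabilizers induces the usual map on rational group homology
\cite[Chapters I--III]{Bro82}. For instance, attaching a loop at the basepoint
induces the \emph{stabilization map}, which comes from the inclusion
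$\Aut{n}\to\Aut{n+1}$ fixing the new generator.

\begin{definition}
Pairwise commuting elements $\varphi_1,\dots,\varphi_d$ of a group $\Lambda$
define a homomorphism $\Z^d\to\Lambda$. The image of the fundamental class
$[\Z^d]\in H_d(\Z^d;\Z)$ is the \emph{abelian cycle}
$\{\varphi_1,\dots,\varphi_d\}\in H_d(\Lambda;\Z)$.
\end{definition}

The following observation is standard.

\begin{lemma}\label{lem:comm}
If $\varphi_1$ is a commutator of two elements that commute with
$\varphi_2,\dots,\varphi_d$, then $\{\varphi_1,\dots,\varphi_d\}=0$.
\end{lemma}

\begin{proof}
Let $K$ be the centralizer of $\varphi_2,\dots,\varphi_d$. The homomorphism
\[
K\times\Z^{d-1}\to\Lambda,\qquad
(c,n_2,\dots,n_d)\mapsto c\,\varphi_2^{n_2}\cdots\varphi_d^{n_d},
\]
sends the cross product $[\varphi_1]\times[\Z^{d-1}]$ to
$\{\varphi_1,\dots,\varphi_d\}$. But $[\varphi_1]=0$ in $H_1(K;\Z)=K/[K,K]$.
\end{proof}

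\section{Morita cycles}

Here we state the definition of $z(\gamma)$ from \cite{CV08} and regroup its
terms.

\begin{definition}
A finite connected graph $\gamma$ is \emph{admissible} if the valence $|x|$ of
each vertex $x$ is odd and at least $3$. It is \emph{vertex-oriented} if the
half-edges at each vertex are numbered, up to even permutation.
\end{definition}

Fix such a graph. For each vertex $x$ take a polygon $C_x$ with vertices
$v_1,\dots,v_{|x|}$ and edges $e_1,\dots,e_{|x|}$, where $e_i$ runs from
$v_{i-1}$ to $v_i$ and indices are read modulo $|x|$. Given permutations
$\sigma=(\sigma_x)$, form $G^\sigma$ by replacing each $x$ with $C_x$ and
attaching the $i$-th half-edge at $x$ to $v_{\sigma_x(i)}$. Given indices
$j=(j_x)$, let $F_j$ be the forest obtained from the polygons by omitting the
edge $e_{j_x}$ of each $C_x$. Order its edges one polygon at a time, by
increasing index. The \emph{Morita cycle} is
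\[
z(\gamma)=\sum_{\sigma,\,j}\Big(\prod_x(-1)^{j_x}\sign(\sigma_x)\Big)
(G^\sigma,F_j).
\]
It has degree $d=\sum_x(|x|-1)$, and we write $n$ for the rank of the graphs
$G^\sigma$. As in \cite{CV08}, the basepoint is an arbitrary vertex of an
arbitrary polygon $C_{x_0}$. Basepoints inside edges of $\gamma$ are treated at
the end of Section~\ref{sec:tori}.

Now let $\tau=(\tau_x)$ be a choice of linear order on the half-edges at each
vertex, and let $\sign(\tau)$ be the product of the signs of these orders
relative to the vertex orientations. Form $G_\tau$ by replacing each $x$ with a
path whose $|x|$ vertices receive the half-edges in the order $\tau_x$, and
closing the path up with one more edge. Let $F_\tau$ be the union of the paths,
with edges ordered along each path. For a half-edge $h$ of $\gamma$, put
\[
z_h=\sum_\tau\sign(\tau)\,(G_\tau,F_\tau),
\]
with the basepoint at the vertex where $h$ is attached.

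\begin{lemma}\label{lem:regroup}
$z(\gamma)=\pm\big(\prod_{x\neq x_0}|x|\big)\sum_h z_h$, where $h$ runs over the
half-edges at $x_0$.
\end{lemma}

\begin{proof}
Work at one vertex $x$, and write $m=|x|$ and $j=j_x$. Reading the half-edges
along the path $v_j,v_{j+1},\dots,v_{j-1}$ gives an order $\tau_x$. Its sign is
$\sign(\sigma_x)$, because an $m$-cycle is even. Listing the forest edges along
this path, as $e_{j+1},\dots,e_m,e_1,\dots,e_{j-1}$, changes the orientation by
$(-1)^{(j-1)(m-j)}=(-1)^{j-1}$. With the factor $(-1)^j$ in the definition, the
vertex $x$ therefore contributes the sign $-\sign(\tau_x)$.

Each $\tau_x$ arises from exactly $m$ pairs $(\sigma_x,j)$, one for each $j$. If
$x\ne x_0$ these pairs give the same term. If $x=x_0$ they put the basepoint at
each of the $m$ half-edges in turn.
\end{proof}

\section{Relation to commuting automorphisms}\label{sec:tori}

We next show that each $z_h$ represents an abelian cycle. The torus used for this
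purpose is the one described in \cite{CHKV16}.

Let $G_0$ be $\gamma$ with a loop $a_x$ attached at each vertex $x$, and identify
$F_n$ with $\pi_1(G_0,x_0)$. Subdivide the edges of $\gamma$, so that every
half-edge is an edge of $G_0$, directed toward its vertex of $\gamma$. If $k$ is
a directed edge and $c\neq k$ is a loop at its terminal vertex, write
$(k\mapsto kc)$ for the map that stretches $k$ over the path $kc$ and fixes
everything else. It has homotopy inverse $(k\mapsto kc^{-1})$, so it defines an
automorphism of the fundamental group. These maps fix all vertices, so relations
among them can be checked edge by edge.

Fix a half-edge $h$ at $x_0$. Select one half-edge at each vertex of $\gamma$,
taking $h$ at $x_0$, and call the unselected half-edges $k_1,\dots,k_d$. Since
$|x_0|>1$, we may assume that $k_1$ is at $x_0$. Define
\[
\varphi_i=(k_i\mapsto k_ia_x)\in\Aut{n},\qquad
\text{where $x$ is the vertex of $k_i$.}
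\]
The $\varphi_i$ commute, since they move different edges and fix all the loops.

\begin{proposition}\label{prop:torus}
The chain $z_h$ is a cycle, and represents $\pm\{\varphi_1,\dots,\varphi_d\}$ in
$H_d(\Aut{n};\Q)$.
\end{proposition}

\begin{proof}
For $\theta\in\R^d$, form $G(\theta)$ by replacing each vertex of $\gamma$ with a
circle $\R/\Z$, attaching the selected half-edge at $0$ and each $k_i$ at
$\theta_i$. The basepoint is where $h$ is attached. Give the edges of $\gamma$
length $1$, and rescale each circle so that its longest edge has length $1$. Mark
$G(\theta)$ by the map $g_\theta\colon G_0\to G(\theta)$ that wraps $a_x$ once
around its circle, sends each selected half-edge to itself, and sends $k_i$ to
$k_i$ followed by the projection of the segment from $\theta_i$ to $0$ in $\R$.
This defines a continuous map $f\colon\R^d\to L_n$. Adding $1$ to $\theta_i$
leaves the graph unchanged and replaces $g_\theta$ with
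$g_\theta\varphi_i^{-1}$. So $f$ is equivariant for the homomorphism
$\Z^d\to\Aut{n}$ given by the $\varphi_i$. By Section~\ref{sec:chains}, it
suffices to divide the torus $\R^d/\Z^d$ into cells so that $f$ is cellular and
takes the fundamental cycle to $\pm z_h$.

The torus is a product over the vertices $x$. The factor $T_x$ is the space of
$m=|x|$ labeled points on $\R/\Z$, up to rotation. For each order $\tau_x$,
consider the configurations in which the points occur around the circle in that
order, and the gap from the last point back to the first is a longest gap. The
other gaps $s_1,\dots,s_{m-1}$ have rescaled lengths $\ell_1,\dots,\ell_{m-1}$
that range freely over $[0,1]$, with
\[
s_i=\ell_i/(1+\ell_1+\dots+\ell_{m-1}).
\]
So these configurations form a cube. The cubes tile $T_x$, meeting along the
faces where a gap vanishes or two gaps tie for longest. The map $f$ takes a lift
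of the product cube labeled $\tau$ to a cube $(g,G_\tau,F_\tau)$, coordinate by
coordinate.

It remains to compare orientations. The change of variables $\ell\mapsto s$ has
positive Jacobian $(1+\sum\ell_i)^{-m}$. The $s_i$ are the successive differences
of the positions of the points, taken in the order $\tau_x$, and a permutation
acts on $\R^m/\R(1,\dots,1)$ with determinant equal to its sign. Hence the
fundamental cycle of the torus is, up to one overall sign, the sum of the product
cubes with coefficients $\sign(\tau)$. Its image is $\pm z_h$.
\end{proof}

\noindent\textbf{Remark.} Suppose the basepoint is instead the midpoint of the
edge of $\gamma$ containing $h$. The count in Lemma~\ref{lem:regroup} then makes
$z(\gamma)$ a multiple of the chain $z_h'$ obtained from $z_h$ by moving the
basepoint there. Move the basepoint of $G(\theta)$ in the same way, giving both
halves of the edge length $1$. Collapsing $h$ is a based homotopy equivalence
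from the new graph to $G(\theta)$ which depends only on $\theta$ modulo $\Z^d$.
Transporting the markings along it, we see that the proof of
Proposition~\ref{prop:torus} applies to $z_h'$, with the same automorphisms
$\varphi_i$.

\section{Stable triviality}\label{sec:stable}

\begin{theorem}
Let $\gamma$ be an admissible vertex-oriented graph. For every choice of
basepoint, the stabilization map
\[
H_d(\Aut{n};\Q)\to H_d(\Aut{n+1};\Q)
\]
sends the class of $z(\gamma)$ to zero. Moreover, each of the abelian cycles
$\{\varphi_1,\dots,\varphi_d\}$ above maps to zero in $H_d(\Aut{n+1};\Z)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regroup}, Proposition~\ref{prop:torus} and the remark following
it, the class of $z(\gamma)$ is a linear combination of these abelian cycles. So
it is enough to prove the second statement.

Attach a loop $t$ to $G_0$ at $x_0$. The new graph has fundamental group
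$F_{n+1}$, and stabilization extends each $\varphi_i$ by fixing $t$. Write
$k=k_1$ and $a=a_{x_0}$, so that $\varphi_1=(k\mapsto ka)$, and set
\[
u=(t\mapsto ta),\qquad w=(k\mapsto kt).
\]
Both $u\circ w$ and $w\circ\varphi_1\circ u$ send $k$ to $kta$, send $t$ to $ta$,
and fix all other edges. Therefore
\[
\varphi_1=w^{-1}u\,w\,u^{-1}.
\]
For $i\geq2$, the map $\varphi_i$ fixes $k$, $t$ and $a$, while $u$ and $w$ fix
$k_i$ and every $a_x$. So $u$ and $w$ commute with $\varphi_2,\dots,\varphi_d$,
and Lemma~\ref{lem:comm} gives $\{\varphi_1,\dots,\varphi_d\}=0$.
\end{proof}

\end{document}
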